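\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}
\title{Bogomolov multiplier, localizable entanglement and quantum wires in symmetry-protected phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the entanglement that single-site measurements, performed adaptively along the chain, can localize at long distance in every state of a one-dimensional symmetry-protected topological phase. For a compact Lie group $G$ and the phase $\alpha\in H^2(G,U(1))$ it equals $\log d(\alpha)$, where $d(\alpha)$ is the largest dimension of an irreducible $\alpha$-projective representation of an abelian subgroup of $G$. Hence a phase is a quantum wire if and only if $\alpha$ lies outside the Bogomolov multiplier of $G$, and non-trivial symmetry-protected order does not guarantee a resource for measurement-based quantum computation. The same value is obtained for non-adaptive measurements on blocks of arbitrary size.
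\end{abstract}
\tableofcontents

\section{Introduction}

This note determines how much entanglement a one-dimensional symmetry-protected topological (SPT) phase is guaranteed to carry over long distances, and shows that for some non-trivial phases the answer is none.

Let a group $G$ act on each spin of a chain. In an invariant gapped ground state the symmetry acts projectively on a half-chain. The class $\alpha\in H^2(G,U(1))$ of this action labels the SPT phase \cite{ptbo,cgw,spc,og}. If we measure $n$ consecutive spins one at a time, the two remaining half-chains are left in a random pure state. The largest average entanglement that can be produced in this way is the {\em localizable entanglement} $E_n$ \cite{vmc,pvmc,wpc}. If $E_n$ decays exponentially, the state has finite {\em entanglement length}. If instead a maximally entangled pair can be produced at every distance, the chain is a {\em quantum wire}. This is the first requirement for measurement-based quantum computation on a chain, in which the spins are measured from left to right in bases depending on earlier outcomes \cite{ge}.

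It has long been expected that SPT phases in general are useful for such computation \cite{db,mi,swpwr}. Else, Schwarz, Bartlett and Doherty \cite{esbd} proved the wire property throughout the phase when $G$ is finite abelian and $\alpha$ is non-degenerate. Marvian \cite{ma} computed the entanglement produced by charge measurements for all classes of abelian groups. Prakash and Wei \cite{pw} studied several non-abelian groups. Stephen, Wang, Prakash, Wei and Raussendorf \cite{swpwr} obtained wire and gates whenever $\alpha$ is non-degenerate on a non-trivial finite abelian subgroup, and asked which groups admit such phases. In \cite{rwpws} the same authors asked whether a fixed wire basis is necessary for computational power throughout a phase. These results are sufficient conditions. They leave open whether every non-trivial phase is a wire, and whether a non-abelian symmetry can protect more than its abelian subgroups do.

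Here we answer both questions in the negative. Let $d(\alpha)$ be the largest dimension of an irreducible $\alpha$-projective representation of a closed abelian subgroup of $G$. We prove that, for measurements performed from left to right with arbitrary feed-forward,
$$\min_{\Psi}\ \liminf_{n\to\infty}E_n(\Psi)\ =\ \log d(\alpha)\ ,$$
where $\Psi$ runs over the states of the phase $\alpha$. The lower bound is the known abelian argument. The new part is the upper bound. The bound supplied by the valence-bond state is only $\log D(\alpha)$, where $D(\alpha)$ is the smallest dimension of an $\alpha$-projective representation of $G$ itself.

The value is zero exactly on the {\em Bogomolov multiplier} \cite{bog,ku}
$$B(G)=\{\alpha\in H^2(G,U(1))\ |\ \alpha|_A=0\ \mbox{ for all closed abelian }A\subset G\}\ .$$
Pollmann and Turner \cite[Appendix A]{pt} found a phase of this kind, which the selection rules for string order do not detect. Such phases are studied in terms of $B(G)$ in \cite{kw}. The absence of string order rules out one protocol. To rule out all of them we construct a covariant channel whose output cannot be measured without revealing something about the input.

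Section \ref{main} contains this construction and the main theorem. Section \ref{exa} gives an explicit non-trivial phase which is not a wire, for a group of order $256$, and computes $d(\alpha)$ for $PSU(N)$. Section \ref{app} treats measurements on blocks of spins. Without feed-forward the value remains $\log d(\alpha)$, and one state attains it for all block sizes. With both blocking and feed-forward every injective matrix product state reaches $\log D(\alpha)$. Adaptive protocols which visit the spins out of order are not treated. As is usual in the classification of phases, the on-site representation is not fixed and translation invariance is not imposed.

Throughout $G$ is a compact Lie group, possibly finite. We view $\alpha\in H^2(G,U(1))$ as a central extension of $G$ by $U(1)$. An {\em $\alpha$-representation} is a continuous unitary representation of this extension on which $U(1)$ acts by scalar multiplication. For a finite dimensional Hilbert space $\cH$ we write $\Herm(\cH)$ for the real space of Hermitian operators and $\bP(\cH)$ for the set of rank one projections. A {\em channel} $\Lambda$ is a completely positive trace-preserving map, and $\Lambda^*$ is its adjoint. Logarithms are natural.

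\section{Symmetric spin chains and their localizable entanglement}\label{main}

\subsection{Localizable entanglement}

A {\em spin chain} is a sequence $\cH_i$, $i\in\bZ$, of finite dimensional unitary representations of $G$. A {\em state of class $\alpha$} is an invariant pure state with the split property whose index is $\alpha$ (see \cite{og}). We use only the following description. For each $n$ the state is given by an invariant unit vector
$$\Psi\in\cL\ot\cH_1\ot\dots\ot\cH_n\ot\cR_n\ ,$$
where the Hilbert spaces $\cL$ and $\cR_n$ of the two half-chains are a $(-\alpha)$-representation and an $\alpha$-representation.

A {\em measurement} on $\cH$ is a finite family of rank one operators $e_s=\varphi_s\varphi_s^*$ with sum $1$. A {\em sequential measurement} on $\cH_1\ot\dots\ot\cH_n$ measures the factors in this order, each measurement depending on the earlier outcomes. Its outcome $s$ has some probability $p_s$ and leaves a unit vector $\Psi_s\in\cL\ot\cR_n$. Define
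$$E_n(\Psi)=\sup\ \sum_s p_s\,{\rm Ent}(\Psi_s)\ ,$$
where ${\rm Ent}$ is the entanglement entropy and the supremum is over sequential measurements.

\begin{remark}\label{comp}
Measurements of higher rank can be refined to rank one, so they give nothing more. The compression of a measurement to a subspace is again a measurement, once zero terms are dropped. Thus $E_n$ is unchanged when the $\cH_i$ are embedded in larger representations.
\end{remark}

We bound $E_n$ with determinants, in the manner of \cite{go,wpc} and of the purification theory of quantum trajectories \cite{mk,bfpp}. Fix $r\geq2$. For an operator $K$ defined on an $r$-dimensional Hilbert space $S$ put
$$\nu(K)=\det(K^*K)^{1/r}\ .$$
If $K$ is injective then
\begin{equation}\label{mult}
\nu(K'K)=\nu(K'|_{KS})\,\nu(K)\ ,
\end{equation}
and otherwise $\nu(K'K)=0$. Denote by $\spr(x)$ the difference between the largest and the smallest eigenvalue of a Hermitian operator $x$. It is a seminorm which vanishes exactly on scalars.

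\begin{lem}\label{loss}
If operators $K_s$ on $S$ satisfy $\sum_sK_s^*K_s=1$, then
$$\sum_s\nu(K_s)\ \leq\ 1-\frac1{2r^2}\Big(\sum_s\spr(K_s^*K_s)\Big)^2\ .$$
\end{lem}
\begin{proof}
Let $K_s^*K_s\neq0$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_r$ with mean $a_s$. Replace $\lambda_1$ and $\lambda_r$ by $\sqrt{\lambda_1\lambda_r}$ and apply the inequality of the means. This gives
$$\nu(K_s)\leq a_s-\frac{(\sqrt{\lambda_1}-\sqrt{\lambda_r})^2}{r}\leq a_s-\frac{(\lambda_1-\lambda_r)^2}{2r^2a_s}\ .$$
Now sum over $s$, using $\sum_sa_s=1$ and the Cauchy--Schwarz inequality.
\end{proof}

For a finite dimensional $W$ let $\Omega\in W^*\ot W$ be the unit vector proportional to the identity of $W$.

\begin{lem}\label{ent}
Let $K_s$ be operators on $W$ with $\sum_sK_s^*K_s=1$, and write $(1\ot K_s)\Omega=\sqrt{p_s}\,\Psi_s$ with unit vectors $\Psi_s$. If $\sum_s\nu(K_s|_S)\leq\theta$ for every $r$-dimensional $S\subset W$, then
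$$\sum_sp_s\,{\rm Ent}(\Psi_s)\leq\log(r-1)+C\sqrt\theta\ ,$$
where $C$ depends only on $\dim W$.
\end{lem}
\begin{proof}
We may assume $N=\dim W\geq r$. Let $\lambda_1\geq\dots\geq\lambda_N$ be the eigenvalues of $K_s^*K_s$. Then $\lambda_r^r$ is at most the sum of the principal $r\times r$ minors of $K_s^*K_s$. So $\lambda_r\leq\sum_S\nu(K_s|_S)$, where $S$ runs over the $r$-dimensional coordinate subspaces for a fixed orthonormal basis.

Let $t_s$ be the total Schmidt weight of $\Psi_s$ outside its $r-1$ largest weights. We have $p_st_s=N^{-1}\sum_{i\geq r}\lambda_i\leq\lambda_r$, so $\sum_sp_st_s\leq\binom Nr\theta$. The binary entropy of $t_s$ is at most $2\sqrt{t_s}$. Hence ${\rm Ent}(\Psi_s)\leq\log(r-1)+(2+\log N)\sqrt{t_s}$, and the claim follows from the concavity of the square root.
\end{proof}

\subsection{Entanglement protected by abelian subgroups}

Let $A\subset G$ be a closed abelian subgroup. If $X,X'$ are irreducible $\alpha|_A$-representations, then $X^*\ot X'$ contains a character $\chi$ of $A$, and so $X'\simeq X\ot\chi$. Thus all of them have the same dimension $d_A(\alpha)$. Put
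$$d(\alpha)=\max_A d_A(\alpha)\ .$$
We have $d(\alpha)\leq D(\alpha)$, and $d(\alpha)=1$ if and only if $\alpha\in B(G)$.

The following is the argument of \cite{esbd,ma}.

\begin{prop}\label{low}
Let $\Psi$ be a state of class $\alpha$. Measure each of $\cH_1,\dots,\cH_n$ in an orthonormal basis of $A$-eigenvectors. Then every $\Psi_s$ has a maximally entangled state of rank $d_A(\alpha)$ as a tensor factor. In particular $E_n(\Psi)\geq\log d(\alpha)$ for all $n$.
\end{prop}
\begin{proof}
The vector $\Psi_s$ is an $A$-eigenvector, so its reduced density operator on $\cR_n$ commutes with the projective action of $A$. Hence the multiplicity of each non-zero eigenvalue is divisible by $d_A(\alpha)$.
\end{proof}

\subsection{Measurement records of covariant channels}

From now on $r=d(\alpha)+1$ and $W$ is a finite dimensional $\alpha$-representation. The next proposition gives a channel for which the record of any sequential measurement depends on the input, even if the input is confined to an $r$-dimensional subspace. In the terminology of \cite{mk}, there are no dark subspaces of dimension $r$.

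The idea is that a measured spin serves as a reference frame \cite{brs} for the later ones. The outcomes reduce the symmetry to an abelian subgroup $A$, after which every $A$-invariant observable of $W$ can be weakly copied to the output.

\begin{prop}\label{leak}
There are finite dimensional representations $\cH_1,\dots,\cH_m$ of $G$, an equivariant channel $\Lambda:\End(W)\to\End(\cH_1\ot\dots\ot\cH_m)$ and $\eta>0$ such that
\begin{equation}\label{eta}
\sum_s\spr\big(K^*\Lambda^*(e_s)K\big)\ \geq\ \eta\,\frac{\tr(K^*K)}r
\end{equation}
for every operator $K:\bC^r\to W$ and every sequential measurement $(e_s)$.
\end{prop}

We start with a lemma. Fix a faithful finite dimensional unitary representation $U$ of $G$ which contains the trivial representation. For a sequence $(u_i)$ in $\bP(U)$ and a finite set of indices $I$ write $u_I=\bigotimes_{i\in I}u_i$.

\begin{lem}\label{frame}
Let $Z\subset\bP(U)$ be the set of cluster points of an infinite sequence $(u_i)$, and let $A\subset G$ be the subgroup fixing every point of $Z$. Let $Y$ be a finite dimensional real representation of $G$ and let $y\in Y$ be $A$-invariant. Then $y=f(u_I)$ for some finite $I$ and some equivariant linear map $f:\Herm(U)^{\ot I}\to Y$.
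\end{lem}
\begin{proof}
For a fixed $I$ the vectors $f(u_I)$ form a subspace of $Y$. It grows with $I$, because we can apply the trace to extra factors. So the union $Y_0$ of these subspaces is a subspace, and hence is closed. Any $v_1,\dots,v_k\in Z$, with repetitions allowed, can be approximated by terms of the sequence with distinct indices. Therefore $f(v_1\ot\dots\ot v_k)\in Y_0$ for every equivariant $f$. Apply this to
$$f(x_1\ot\dots\ot x_k)=\int_G\ \prod_{a=1}^k\tr(z_a\,g^{-1}x_ag)\ gy\ dg\ ,\qquad z_a\in\Herm(U)\ .$$
We get $\int_G\phi(g)\,gy\,dg\in Y_0$ for all $\phi$ in the algebra generated by the functions $g\mapsto\tr(z\,g^{-1}vg)$ with $v\in Z$ and $z\in\Herm(U)$. These functions include the constants, are constant on the cosets $Ag$, and separate them. By the Stone--Weierstrass theorem the conclusion holds for every continuous real function $\phi$ on $A\backslash G$. Let $\phi$ be a probability density concentrating at the coset $A$. In the limit we obtain $y\in Y_0$.
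\end{proof}

\begin{proof}[Proof of proposition \ref{leak}]
{\em The channel.} Put $\cH_j=U$ for odd $j\geq1$, and $\cH_j=\bC^2$ with the trivial action for even $j$. Let $q_j=\dim\cH_j$. For $\cH=U$ or $\bC^2$ let $Y_\cH$ be the real representation of $G$ consisting of linear maps $\Herm(\cH)\to\Herm(W)$ which vanish at $1$.

For each of the two spaces $\cH$ and each finite set $I$ of odd positive integers choose a countable dense set of equivariant linear maps $f:\Herm(U)^{\ot I}\to Y_\cH$. Call the triples $(\cH,I,f)$ {\em tests}. There are countably many of them. So we can assign to each $j\geq1$ a test $(\cH_j,I_j,f_j)$ with $I_j\subset[1,j-1]$, in such a way that every test is assigned infinitely often.

For given $m$ and $\delta>0$ define, for Hermitian $x_i$ and then by linearity,
\begin{equation}\label{chan}
\Lambda^*(x_1\ot\dots\ot x_m)=\frac1{q_1\cdots q_m}\Big(\prod_i\tr(x_i)\cdot1_W+\delta\sum_{j=1}^m\ \prod_{i\notin I_j\cup\{j\}}\tr(x_i)\cdot f_j(x_{I_j})(x_j)\Big)\ .
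\end{equation}
This map is equivariant, unital and preserves Hermitian operators. For $\delta=0$ its Choi matrix is positive definite, so it is completely positive for small $\delta$.

{\em The record.} Write the operators of a sequential measurement as $e_s=w_1u_1\ot\dots\ot w_mu_m$ with $w_j>0$ and $u_j\in\bP(\cH_j)$. The numbers $p(s)=\prod_jw_j/q_j$ form a probability distribution. Denote the expectation with respect to it by $\bE$. Each measurement sums to $1$, so
\begin{equation}\label{mart}
\bE(u_j\,|\,u_1,\dots,u_{j-1})=q_j^{-1}\cdot1\ .
\end{equation}
By \eqref{chan} we have
$$\Lambda^*(e_s)=p(s)\Big(1+\delta\sum_{j=1}^mM_j\Big)\ ,\qquad M_j=f_j(u_{I_j})(u_j)\ ,$$
and by \eqref{mart} the $M_j$ are martingale differences.

Normalise $K$ by $\tr(K^*K)=r$ and let $\pi_K(x)$ be the traceless part of $K^*xK$. The left side of \eqref{eta} is $\bE\spr(F)$, where $F=\pi_K(1+\delta\sum_jM_j)$. For fixed $m$ and $\delta$ the operators $F$ are traceless and uniformly bounded. So $\bE\spr(F)$ is at least a fixed positive multiple of
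\begin{equation}\label{var}
\bE\|F\|_2^2=\|\pi_K(1)\|_2^2+\delta^2\sum_{j=1}^m\bE\|\pi_K(M_j)\|_2^2\ .
\end{equation}
It remains to show that for some $m$ this is bounded away from zero, uniformly in $K$ and in the measurement.

{\em Passing to a limit.} Suppose not. Then for each $m$ there are a normalised $K_m$ and a sequential measurement with
$$\|\pi_{K_m}(1)\|_2^2+\sum_{j\leq m}\bE\|\pi_{K_m}(M_j)\|_2^2\leq1/m\ .$$
Continue this measurement by fixed bases at the sites $j>m$, and consider the law of $(u_j)_{j\geq1}$ on the compact metrizable space $\prod_j\bP(\cH_j)$. Along a subsequence the laws converge weakly and $K_m\to K$. The limit $K$ is an isometry, since $\pi_K(1)=0$. For the limit law, almost surely
\begin{equation}\label{null}
\pi_K\big(f_j(u_{I_j})(u_j)\big)=0\qquad\mbox{for all }j\ .
\end{equation}
The limit law also satisfies \eqref{mart}, which can be tested against continuous functions of $u_1,\dots,u_{j-1}$. By the strong law for bounded martingale differences, the averages of $u_1,u_3,u_5,\dots$ converge almost surely to $(\dim U)^{-1}\cdot1$. Fix one sequence $(u_j)$ with this property and with \eqref{null}.

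Let $Z$ be the set of cluster points of $u_1,u_3,u_5,\dots$ and let $A$ be its pointwise stabiliser. The lines in $Z$ span $U$. Indeed, a unit vector $\xi$ orthogonal to them would satisfy $\langle\xi,u_j\xi\rangle\to0$ along odd $j$, contrary to the limit of the averages. Thus $U$ is spanned by $A$-eigenvectors. As $U$ is faithful, $A$ is a closed abelian subgroup.

{\em The contradiction.} We find $\cH\in\{U,\bC^2\}$, a compact set $Z'\subset\bP(\cH)$ containing all cluster points of the $u_j$ of the corresponding parity, and an $A$-invariant $y\in Y_\cH$ such that
\begin{equation}\label{nonnull}
\pi_K(y(v))\neq0\qquad\mbox{for all }v\in Z'\ .
\end{equation}

Suppose first that $A\neq1$. Decompose $W$ into irreducible $\alpha|_A$-representations, with orthogonal projections $P_i$. The operators $K^*P_iK$ have rank at most $d(\alpha)<r$ and their sum is $1$. So one of them, $K^*PK$, is not scalar. Let $Q$ be the projection of $U$ onto the $A$-invariant vectors. By the choice of $U$ we have $Q\neq0,1$. Take $\cH=U$, $Z'=Z$ and
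$$y(x)=\Big(\tr(Qx)-\frac{\tr Q}{\dim U}\tr(x)\Big)P\ .$$
Each $v\in Z$ projects onto an $A$-eigenline, so $\tr(Qv)$ is $0$ or $1$. This gives \eqref{nonnull}.

Suppose now that $A=1$. Take $\cH=\bC^2$ and $Z'=\bP(\bC^2)$. Choose an isometry $J:\bC^2\to\bC^r$ and put $y(x)=KJ(x-\frac12\tr x)J^*K^*$. Then $\pi_K(y(v))=J(v-\frac12)J^*\neq0$.

By lemma \ref{frame} we have $y=f(u_I)$ for some finite set $I$ of odd indices and some equivariant $f$. Since $Z'$ is compact, \eqref{nonnull} still holds with $f'(u_I)$ in place of $y$ when $(\cH,I,f')$ is a test with $f'$ close enough to $f$. This test is assigned to infinitely many $j$. Let $v\in Z'$ be a cluster point of the corresponding $u_j$. Then \eqref{null} gives $\pi_K(f'(u_I)(v))=0$, a contradiction.
\end{proof}

\subsection{Localizable entanglement of a phase}

An equivariant channel $\Lambda:\End(W)\to\End(\cH)$ has the form $\Lambda(x)=\tr_V(TxT^*)$ for an equivariant isometry
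$$T:W\to\cH\ot V\ ,$$
where $V$ is an $\alpha$-representation. Indeed one can take $V=\cH^*\ot W$ and let $T$ be the square root of the Choi matrix, regarded as a map from $W$.

We can now prove the main theorem.

\begin{thm}\label{thm}
Every state $\Psi$ of class $\alpha$ satisfies $E_n(\Psi)\geq\log d(\alpha)$ for all $n$. There is a periodic matrix product state $\Psi$ of class $\alpha$, and there are constants $C,c>0$, such that
$$E_n(\Psi)\leq\log d(\alpha)+Ce^{-cn}\ .$$
It is the unique gapped ground state of an invariant finite range Hamiltonian with commuting terms.
\end{thm}
\begin{proof}
The first statement is proposition \ref{low}. Take $\Lambda$ from proposition \ref{leak} and its isometry $T:W\to\cH_1\ot\dots\ot\cH_m\ot V$. A unit cell of our chain consists of the $m+1$ sites
$$\cH_1\ ,\ \dots\ ,\ \cH_m\ ,\ \cH_{m+1}=V\ot W^*\ .$$
Each is a linear representation of $G$. Place a copy of the invariant vector
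$$(1\ot T)\Omega\in W^*\ot\cH_1\ot\dots\ot\cH_m\ot V$$
on the factor $W^*$ of each cell and the factors $\cH_1,\dots,\cH_m,V$ of the next cell. Let $\Psi$ be the product of these vectors. The Hamiltonian is the sum of the projections onto their orthogonal complements, which act on disjoint sets of factors. To the right of a cell boundary the state is supported on $TW$ tensored with invariant vectors, so its class is $\alpha$.

Each cell is generated by the isometry $w\mapsto Tw\ot\Omega$ from $W$ to $\cH_1\ot\dots\ot\cH_{m+1}\ot W$. Consider a sequential measurement of the chain and fix the outcomes to the left of some cell. The outcome $s$ on the first $m$ sites of that cell and the outcome $t$ on its last site give an operator $K_{s,t}:W\to W$, and
$$\sum_tK_{s,t}^*K_{s,t}=\Lambda^*(e_s)\ .$$
Let $S\subset W$ have dimension $r$. By \eqref{eta} and the triangle inequality the spreads of the compressions of $K_{s,t}^*K_{s,t}$ to $S$ add up to at least $\eta$. By lemma \ref{loss}
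$$\sum_{s,t}\nu(K_{s,t}|_S)\leq\theta_0=1-\eta^2/2r^2\ .$$
This holds for every $S$ and for all earlier outcomes. By \eqref{mult} the estimates for successive cells multiply, and an incomplete last cell contributes a factor at most $1$. So lemma \ref{ent} applies with $\theta=\theta_0^{\lfloor n/(m+1)\rfloor}$.
\end{proof}

By remark \ref{comp} all sites in the theorem can be given the same representation.

\begin{cor}
The following conditions on $\alpha\in H^2(G,U(1))$ are equivalent.
\begin{enumerate}
\item The class $\alpha$ is not in $B(G)$.
\item Every state of class $\alpha$ has infinite entanglement length.
\item Every state of class $\alpha$ is a quantum wire for single-site measurements in fixed bases, which depend only on $\alpha$ and the on-site representations.
\end{enumerate}
\end{cor}

\begin{cor}
All non-trivial SPT phases with symmetry $G$ are quantum wires if and only if $B(G)=0$.
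\end{cor}

By \cite{ku} the last condition holds for all finite simple groups.

\section{Examples}\label{exa}

\subsection{A non-trivial phase which is not a wire}

Let $x_1,\dots,x_4$ be the coordinates on $\bF_2^4$. Consider the planes $\Pi_i=\langle a_i,b_i\rangle$ of linear forms
$$\Pi_1=\langle x_1,x_2\rangle,\quad\Pi_2=\langle x_3,x_4\rangle,\quad\Pi_3=\langle x_1+x_3,\,x_2+x_4\rangle,\quad\Pi_4=\langle x_1+x_4,\,x_2+x_3+x_4\rangle\ ,$$
which meet pairwise in zero, and the plane $\Pi_0=\langle x_1,x_3\rangle$. With the Pauli matrices $X,Y,Z$ put $\rho_i(x)=X^{a_i(x)}Z^{b_i(x)}$. The tuples
$$\big(\pm\rho_1(x),\pm\rho_2(x),\pm\rho_3(x),\pm\rho_4(x)\big)\ ,\qquad x\in\bF_2^4\ ,$$
with independent signs form a group $G$ of order $256$. Let $\alpha$ be the class of its projective representation $\rho_0$ on $W=\bC^2$.

The commutator of $\rho_i(x)$ and $\rho_i(y)$ is $(-1)^{(a_i\wedge b_i)(x,y)}$. For $i=1,\dots,4$ the coefficients of $x_1\wedge x_3$ and $x_2\wedge x_4$ in $a_i\wedge b_i$ agree. So lifts $g_1,\dots,g_4$ of the basis vectors satisfy $[g_1,g_3][g_2,g_4]=1$ in $G$. The same product of commutators is $-1$ on $W$. Hence $\alpha\neq0$.

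If lifts of linearly independent $x,y$ commuted, the annihilator of $x$ and $y$ would meet each of $\Pi_1,\dots,\Pi_4$ non-trivially. This is impossible, as it has only three non-zero elements. So abelian subgroups of $G$ have cyclic image in $\bF_2^4$, and $\alpha\in B(G)$. Thus
$$D(\alpha)=2\ ,\qquad d(\alpha)=1\ .$$

Here the channel of proposition \ref{leak} can be written down. The first four sites are the four defining representations of $G$. A product $P$ of Pauli matrices on these sites transforms by a character of $\bF_2^4$, its {\em charge}. The charges of the three Pauli matrices on $W$ are the non-zero elements of $\Pi_0$.

There are $48$ products $P$ with charge in $\Pi_0\setminus\{0\}$. For each of them label the Pauli matrices on $W$ as $\sigma_1,\sigma_2,\sigma_3$, so that $\sigma_3$ has the charge of $P$. Add a site $\bC\oplus\chi$, where $\chi$ is the charge of $\sigma_1$, and use for it in \eqref{chan} the equivariant map
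$$f(u)(v)=\tr(u)\tr(Xv)\,\sigma_1+\tr(Pu)\big(\tr(Yv)\,\sigma_2+\tr(Zv)\,\sigma_3\big)\ .$$

Let $u=u_1\ot\dots\ot u_4$ be any outcome on the first four sites. Each $u_i$ has non-zero trace against one of $X,Y,Z$. The charges of these four matrices are distinct and non-zero, so they span a subspace of dimension at least $3$, which meets $\Pi_0\setminus\{0\}$. Hence $\tr(Pu)\neq0$ for one of the $48$ products. For that product $f(u)(v)$ is traceless and non-zero for every $v\in\bP(\bC^2)$. By compactness \eqref{var} is bounded away from zero. So the proposition holds with $52$ qubits.

\subsection{Projective unitary groups}

Let $G=PSU(N)$ and let $\alpha$ be the class of $\bC^N$. For a closed abelian $A\subset G$ the quotient of $A$ by the radical of the commutator pairing is an orthogonal sum of hyperbolic planes $(\bZ/m_i)^2$. The number $m=\prod_im_i=d_A(\alpha)$ divides $N$. The pairing of $k\alpha$ is the $k$-th power of that of $\alpha$, so
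$$d_A(k\alpha)=\prod_i\frac{m_i}{\gcd(m_i,k)}\leq\frac m{\gcd(m,k)}\leq\frac N{\gcd(N,k)}\ .$$
The clock and shift matrices give equality. Thus $d(k\alpha)=N/\gcd(N,k)$.

For example, the phase $2\alpha$ of $PSU(4)$ has edge degeneracy at least $6=\dim\Lambda^2\bC^4$, but the localizable entanglement it protects is exactly $\log2$.

\section{Applications}\label{app}

Here we allow joint measurements of neighbouring spins.

\subsection{Blocks without feed-forward}

Let $E_n^\ell(\Psi)$ be the supremum of the average entanglement over all partitions of $[1,n]$ into intervals of length at most $\ell$ and all choices of a fixed measurement on each interval. Proposition \ref{low} gives $E_n^\ell\geq\log d(\alpha)$ for every state of class $\alpha$. The state of theorem \ref{thm} becomes a valence-bond state once each cell is regarded as one site. We now construct a state for which no blocking helps.

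The {\em valence-bond state} $\Psi^0$ has $W\ot W^*$ at each site and a copy of $\Omega$ joining each pair of neighbours.

\begin{thm}\label{block}
There is a finite dimensional on-site representation $\cH\supset W\ot W^*$ with the following property. For all $0<\ve\leq1$ and $\mu>0$ there are disjoint intervals $I$, invariant Hermitian operators $h_I$ supported on $I$ with $\|h_I\|\leq\ve e^{-\mu|I|}$, and $\gamma>0$ such that the state $\Psi=\prod_Ie^{-ih_I}\,\Psi^0$ has class $\alpha$ and satisfies
$$\lim_{n\to\infty}E_n^{\ell(n)}(\Psi)=\log d(\alpha)\qquad\mbox{whenever }1\leq\ell(n)\leq\gamma\log n\ \mbox{ for large }n\ .$$
\end{thm}

We need a state whose measurement records are always correlated. On four qubits with the trivial action put
$$\kappa=\frac1{16}\Big(1+\frac1{18}\sum_{i<j}(X_iX_j+Y_iY_j+Z_iZ_j)\Big)\ .$$

\begin{lem}\label{corr}
Let $p_1$ be the distribution of outcomes when each qubit of $\kappa$ is subjected to a fixed measurement. Then $\|p_1-p_0\|_1\geq1/324$ for every product distribution $p_0$, even if $p_0$ is allowed additional outcomes.
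\end{lem}
\begin{proof}
Let ${\bf n}_i$ be the unit Bloch vector of the outcome on qubit $i$, and put ${\bf n}_i=0$ on additional outcomes. Under $p_1$ it has mean zero, and its covariance matrix $\Gamma_i$ is a positive $3\times3$ matrix of trace $1$. We have
$$\sum_{i\neq j}\tr(\Gamma_i\Gamma_j)=\tr\Big(\big(\textstyle\sum_i\Gamma_i\big)^2\Big)-\displaystyle\sum_i\tr(\Gamma_i^2)\geq\frac{16}3-4\ .$$
So $\tr(\Gamma_i\Gamma_j)\geq1/9$ for some $i\neq j$. The $p_1$-mean of ${\bf n}_i\cdot{\bf n}_j$ is $\tr(\Gamma_i\Gamma_j)/18\geq1/162$. Its $p_0$-mean is at most the length of the $p_0$-mean of ${\bf n}_i$, which is at most $\|p_1-p_0\|_1$. Hence $1/162\leq2\|p_1-p_0\|_1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{block}]
Let $T:W\to\cH_1\ot\dots\ot\cH_{m+4}\ot V$ be an equivariant isometry for the channel $x\mapsto\Lambda(x)\ot\kappa$, with $\Lambda$ as constructed in the proof of proposition \ref{leak}. Put
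$$\cH=(W\ot W^*)\oplus U\oplus\bC^2\oplus(V\ot W^*)\oplus\bC\ .$$
Call the last summand the vacuum.

{\em The intervals.} Let $M=3(m+5)$, $L_k=2^kM$ and $N_k=4^{k+2}M$. The intervals $(tN_k-L_k,\,tN_k]$ with $t\geq1$ are said to have scale $k\geq0$. Any two of these intervals are nested or disjoint, and each lies in finitely many others. Keep the maximal ones.

The values of $t$ for which an interval of scale $k$ lies in one of scale $k+j$ are the last $\lceil L_{k+j}/N_k\rceil\leq1+2^{j-4}$ values in each period of length $4^j$. Since $\sum_{j\geq1}4^{-j}(1+2^{j-4})<1/2$, we keep at least $\frac12\lfloor n/N_k\rfloor$ intervals of scale $k$ inside $[1,n]$.

{\em The state.} Number the sites of a kept interval $I$ of scale $k$ from $1$ to $L=L_k$. Consider the space $W^*\ot\cH^{\ot(L-2)}\ot W$, whose outer factors belong to the summands $W\ot W^*$ of sites $1$ and $L$. The state $\Psi^0$ has the factor $\xi_0=\Omega^{\ot(L-1)}$ in this space.

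Define $\xi_1$ in the same space by distributing $(1\ot T)\Omega\ot\Omega$ as follows. The factor $\cH_j$ goes to the {\em marked} site $3j2^k$, for $1\leq j\leq m+4$. The factor $V$ and the first half of the last $\Omega$ go to site $L-1$. All other interior sites are in the vacuum. The vectors $\xi_0,\xi_1$ are invariant and orthonormal. Put
$$h_I=i\ve_k(\xi_1\xi_0^*-\xi_0\xi_1^*)\ ,\qquad\ve_k=\ve e^{-\mu L_k}\ ,$$
tensored with the identity on the other two factors of the end sites and extended by zero. Then $e^{-ih_I}$ replaces $\xi_0$ by $\cos\ve_k\,\xi_0+\sin\ve_k\,\xi_1$. So $\Psi$ is a product of invariant vectors with a single $\Omega$ across the cut between sites $0$ and $1$ of the chain. It has class $\alpha$.

{\em The loss on one interval.} Take a measurement with blocks of length at most $\ell\leq2^k$ and a kept interval $I$ of scale $k$. Let $B$ be the block containing the first site of $I$. The blocks containing marked sites are distinct, lie in the interior of $I$ and avoid site $L-1$. They are adjacent neither to each other nor to $B$.

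Fix the outcomes to the left of $B$. The corresponding operator maps the initial space $W$ into the tensor product of the sites of $B$ up to the first site of $I$ with the bond $W$ leaving that site. Let $S$ be any $r$-dimensional subspace of this product. Among the outcomes of the blocks meeting $I$, record the outcome $a$ on $B$, the outcome $s$ on the first $m$ marked blocks and the outcome $t$ on the last four. Sum over the rest. This gives positive operators $F_{a,s,t}$ on $S$.

The site following $B$ is traced out. On it $\xi_0$ is supported in $W\ot W^*$ and $\xi_1$ is the vacuum, so there are no cross terms. In the term $\xi_0$ the marked blocks are in a product state which does not depend on the input or on $a$. In the term $\xi_1$ the outcome $a$ gives an operator $K_a:S\to W$, with $\sum_aK_a^*K_a=1$, which is followed by $T$. Therefore
$$F_{a,s,t}=p_0(t)\,F'_{a,s}+\sin^2\ve_k\ p_1(t)\,K_a^*\Lambda^*(e_s)K_a$$
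for some operators $F'_{a,s}$. Here $p_0$ is a product distribution, while $(e_s)$ and $p_1$ come from the block measurements compressed to $\cH_j$ tensored with the vacuum.

By lemma \ref{corr} there is a set $R$ of outcomes $t$ with $p_1(R)-p_0(R)\geq1/648$. Multiply $F_{a,s,t}$ by $1_R(t)-p_0(R)\in[-1,1]$ and sum over $t$. This removes the first term. Then the triangle inequality and \eqref{eta} give
$$\sum_{a,s,t}\spr(F_{a,s,t})\ \geq\ \frac{\sin^2\ve_k}{648}\sum_{a,s}\spr\big(K_a^*\Lambda^*(e_s)K_a\big)\ \geq\ \frac{\eta\sin^2\ve_k}{648}\ .$$
Recording the remaining outcomes can only increase the left side. By lemma \ref{loss} the blocks meeting $I$ multiply the sum of the values of $\nu$ by at most $1-c\ve_k^4$, where $c>0$ is independent of $k$ and of the measurement.

{\em Conclusion.} No block meets two intervals of scale $k$, and all other blocks contribute factors at most $1$. By \eqref{mult}, lemma \ref{ent} applies with
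$$\theta=\exp\big(-\tfrac12c\,\ve_k^4\lfloor n/N_k\rfloor\big)\ .$$
Take $\gamma=1/(16\mu M)$ and let $k$ be minimal with $2^k\geq\ell(n)$. Then $\ve_k^4\geq\ve^4n^{-1/2}$ and $N_k=O(\log^2n)$, so $\theta\to0$.
\end{proof}

\subsection{Blocks with feed-forward}

For matrix product states the obstruction disappears when blocking and feed-forward are both allowed. The proof extends Watrous' argument \cite{wa} that unital channels near the depolarizing channel are mixtures of unitaries.

An injective translation invariant matrix product state of class $\alpha$ is generated by an isometry $T:V\to\cH\ot V$, equivariant up to a character, where $V$ is a finite dimensional $\alpha$-representation. The channel $\Phi(x)=\tr_\cH(TxT^*)$ satisfies $\Phi^\ell(x)\to\tr(x)\rho$ for an invertible invariant density operator $\rho$. The vector across a cut is a purification of $\rho$ in $V^*\ot V$.

\begin{prop}
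For such a state there is $\ell$ with the following property. For every multiple $n$ of $\ell$, a sequential measurement on blocks of $\ell$ sites leaves, for every outcome, a maximally entangled state of rank $D(\alpha)$ in $\cL\ot\cR_n$.
\end{prop}
\begin{proof}
We may assume $D=D(\alpha)\geq2$; for $D=1$ the same argument applies with product vectors. Call a density operator {\em admissible} if it is maximally mixed on a space of dimension $D$, or if it is invertible of norm less than $1/D$. The eigenspaces of $\rho$ have dimension at least $D$, so $\rho$ is admissible.

Let $\rho_1,\rho_2$ be admissible operators on $V_1,V_2$. Let ${\cal M}$ be the convex hull of the maximally entangled states of rank $D$ in $V_1\ot V_2$. These states form one orbit of $U(V_1)\times U(V_2)$. So their barycentre, the maximally mixed state, lies in the relative interior of ${\cal M}$. The traceless Hermitian operators split into three inequivalent irreducible representations of this group: those supported on $V_1$, those supported on $V_2$, and those with both partial traces zero. The orbit projects non-trivially to each of them, except to the one supported on $V_i$ when $\dim V_i=D$. Hence the affine span of ${\cal M}$ consists of all Hermitian operators of trace $1$ whose marginal is maximally mixed on each factor of dimension $D$.

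Averaging over unitaries on the supports shows that ${\cal M}$ contains $P_1\ot P_2/D^2$ for all projections $P_i$ of rank $D$. So it contains every product of density operators of norm at most $1/D$. By admissibility $\rho_1\ot\rho_2$ is a convex combination of such products with positive weight on the maximally mixed state. Thus $\rho_1\ot\rho_2$ lies in the relative interior of ${\cal M}$.

Now let $\psi$ be either the purification of $\rho$ or a maximally entangled state of rank $D$ in $\bC^D\ot V$. Then $(1\ot\Phi^\ell)(\psi\psi^*)$ tends to a product of admissible operators, uniformly in $\psi$. It lies in the affine span of ${\cal M}$, because $\Phi$ is unital when $\dim V=D$. So it lies in ${\cal M}$ for large $\ell$. The $\ell$ sites of a block purify this operator, and hence any decomposition of it into pure states is realised by a measurement of the block \cite{hjw}. Choose such a measurement for each block in turn.
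\end{proof}

The valence-bond state with $\dim W=D(\alpha)$ shows that this rank cannot be increased.

\end{document}
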